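\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\def\dd{\hbox{-}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Chordal distance layers]{Graphs with no even holes and no sector wheels have chordal distance layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Sivaraman says that two chordal induced subgraphs suffice to cover the vertices of any even-hole-free graph. Abrishami, Berger, Chudnovsky, and Zerbib \cite{ABCZ} verified it for graphs with no sector wheel, using a decomposition theorem for even-hole-free graphs. We give a short, self-contained proof of their result. We show that in such a graph the vertices at any fixed distance from a root induce a chordal graph, so it is enough to split the vertices by the parity of their distance from the root.
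\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and all paths are induced. We identify an induced subgraph with its vertex set, and write $N_X(v)$ for the set of neighbors of $v$ in $X$. A {\em hole} is an induced cycle with at least four vertices. A graph with no hole is {\em chordal}, and a graph in which every hole has an odd number of vertices is {\em even-hole-free}. The survey \cite{survey} gives background on even-hole-free graphs.

A {\em chordal cover} of a graph $G$ is a pair of chordal induced subgraphs that together contain every vertex of $G$. Sivaraman conjectured in 2020 that all even-hole-free graphs have one (see \cite{ABCZ}). A {\em sector wheel} is a pair $(H,w)$, with $H$ a hole and $w$ a vertex outside $H$, such that $N_H(w)$ is connected and has at least three vertices. In other words, $N_H(w)$ is all of $H$ or a path on three or more vertices. We give a new proof of the following:

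\begin{thm}[Abrishami, Berger, Chudnovsky, and Zerbib \cite{ABCZ}]
\label{thm:cover}
If $G$ has no even hole and no sector wheel, then $G$ has a chordal cover.
\end{thm}

\subsection{Proof outline}
The proof in \cite{ABCZ} is an induction along the decomposition theorem of da Silva and Vu\v{s}kovi\'c \cite{dSV}. It extends partial covers, with separate arguments for basic graphs, 2-joins, clique cutsets, and star cutsets. We write down the cover directly, so we need no decomposition theorem, and we neither use nor reprove the extension statements that carry that induction.

The {\em layers} of a connected graph with root $r$ are the sets $L_0,L_1,\ldots$, where $L_k$ consists of the vertices at distance exactly $k$ from $r$. We prove:

\begin{thm}
\label{thm:layers}
Let $G$ be a connected graph with no even hole and no sector wheel. Then, for every choice of root, every layer of $G$ is chordal.
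\end{thm}

Theorem \ref{thm:cover} follows at once:

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Treating each component separately, we may assume that $G$ is connected. Choose a root, and let $X_1=L_1\cup L_3\cup\cdots$ and $X_2=L_0\cup L_2\cup\cdots$. No edge joins distinct layers of the same parity, so a hole in $X_1$ or $X_2$ would lie in a single layer, contrary to Theorem \ref{thm:layers}.
\end{proof}

In particular, one breadth-first search finds a chordal cover in linear time.

Passing to layers is a classical method for bounding the chromatic number. The closest precedent we know for Theorem \ref{thm:layers} is due to Le \cite[Section 3]{Le}, who proved that no layer contains a hole in a graph with no triangle, no induced $K_{3,3}$, and no induced subdivision of $K_4$. Like Le, we examine how the preceding layer attaches to a supposed hole. We control the parity of a path by closing it up through earlier layers, a standard device used, for example, by Scott and Seymour \cite{SS}. The contradiction then comes from one extremal choice of a path in the hole.

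Theorem \ref{thm:layers} fails if sector wheels are allowed, even if those with $N_H(w)=H$ remain forbidden. The graph in Figure \ref{fig:ex} has exactly four holes, all with five vertices, and its maximum degree is four. Yet its layer $L_2$ is a hole. So this construction does not settle Sivaraman's conjecture in general.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\coordinate (r) at (0.5,3);
\coordinate (u) at (-2,1.6);
\coordinate (v) at (3,1.6);
\coordinate (a) at (-4,0);
\coordinate (b) at (-2,0);
\coordinate (c) at (0,0);
\coordinate (d) at (2,0);
\coordinate (e) at (4,0);
\draw (u)--(r)--(v);
\draw (a)--(b)--(c)--(d)--(e);
\draw (a) to[bend right=25] (e);
\draw (a)--(u)--(c) (u)--(b) (d)--(v)--(e);
\foreach \p in {r,u,v,a,b,c,d,e} {\fill (\p) circle (4pt);}
\node[above] at (r) {$r$};
\node at (5.5,3) {$L_0$};
\node at (5.5,1.6) {$L_1$};
\node at (5.5,0) {$L_2$};
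\end{tikzpicture}
\caption{An even-hole-free graph with a layer that is not chordal.}
\label{fig:ex}
\end{figure}

\subsection{Organization of the paper}
Section \ref{sec:links} records a parity observation. Section \ref{sec:hole} uses it to exclude holes at distance two from a connected set, and Section \ref{sec:final} deduces Theorem \ref{thm:layers}.

\section{Links}
\label{sec:links}

In this section, we compare the paths of a hole that join two outside vertices. Let $H$ be a hole, and let $u,v$ be distinct vertices outside $H$. A {\em $uv$-link} is a path $P\subseteq H$ with ends $x,y$ (possibly $x=y$) such that $N_P(u)=\{x\}$ and $N_P(v)=\{y\}$. If a path of $H$ contains a neighbor of $u$ and a neighbor of $v$, then a shortest subpath with this property is a $uv$-link. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$.

\begin{lem}
\label{lem:links}
Let $G$ be even-hole-free, let $C\subseteq V(G)$ be connected, and let $H$ be a hole disjoint from $C\cup N(C)$. Let $u,v\in N(C)$ be distinct, and let $P,P'$ be $uv$-links in $H$. Then:
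\begin{itemize}
\item[(a)] $|P|$ and $|P'|$ have the same parity; and
\item[(b)] if $u,v$ are non-adjacent and $P,P'$ are disjoint, then an edge joins $P$ to $P'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R$ be a shortest path from $u$ to $v$ with interior in $C$ (the edge $uv$, if there is one). Both $R\cup P$ and $R\cup P'$ are induced cycles, possibly triangles, so both are odd. This gives (a). If (b) fails, then $P\cup P'\cup\{u,v\}$ is a hole, and it is even by (a).
\end{proof}

\section{Holes at distance two from a connected set}
\label{sec:hole}

In this section, we prove the main lemma. Given a hole $H$ and a vertex $u\notin H$, a {\em long sector} of $u$ is a path $Q\subseteq H$ with at least three vertices such that the neighbors of $u$ in $Q$ are exactly the two ends of $Q$.

\begin{lem}
\label{lem:main}
Let $G$ be a graph with no even hole and no sector wheel, and let $C\subseteq V(G)$ be connected. Then the vertices at distance exactly two from $C$ induce a chordal graph.
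\end{lem}

\begin{proof}
Suppose that these vertices include a hole $H$. Then $|H|$ is odd and at least five, every vertex of $H$ has a neighbor in $N(C)$, and Lemma \ref{lem:links} applies to $C$ and $H$. For $j=1,2$, let $K_j$ be the union of those sets $N_H(w)$, with $w\in N(C)$, that are cliques of size $j$.

\sta{\label{cliques}$K_1$ and $K_2$ are cliques, possibly empty.}

If $K_1$ is not a clique, then there exist $u,v\in N(C)$ with $N_H(u)=\{x\}$ and $N_H(v)=\{y\}$, where $x,y$ are distinct and non-adjacent. The two paths of $H$ from $x$ to $y$ are $uv$-links, and their sizes sum to $|H|+2$. If $K_2$ is not a clique, then there exist $u,v\in N(C)$ such that $N_H(u)$ and $N_H(v)$ are distinct edges of $H$. Deleting these two edges from $H$, while keeping their ends, leaves two $uv$-links whose sizes sum to $|H|$. (If the edges share an end, that vertex alone is one of the links.) In both cases the sum is odd, contrary to Lemma \ref{lem:links}(a). This proves \eqref{cliques}.

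\sta{\label{exists}Some $u\in N(C)$ has a long sector $Q$ whose interior is disjoint from $K_2$.}

By \eqref{cliques}, $|K_1\cup K_2|\le 4<|H|$, so some $u\in N(C)$ has a neighbor in $H\setminus(K_1\cup K_2)$. Then $N_H(u)$ is neither a single vertex nor an edge. As $(H,u)$ is not a sector wheel, $N_H(u)$ is disconnected. Hence $H\setminus N_H(u)$ has at least two components, and each is the interior of a long sector of $u$. The clique $K_2$ meets at most one of these components. This proves \eqref{exists}.

\medskip

Among all pairs $(u,Q)$ as in \eqref{exists}, choose one with $Q=q_0\dd q_1\dd\cdots\dd q_n$ shortest. Since $Q\cup\{u\}$ is a hole, $n$ is odd and $n\ge3$. Let $v\in N(C)$ be a neighbor of $q_1$; thus $v\ne u$. From now on, ``link'' means $uv$-link.

\sta{\label{edge}$v$ is non-adjacent to $u$, and $N_Q(v)=\{q_i,q_{i+1}\}$ for some $i\in\{0,1\}$.}

The set $N_Q(v)$ is connected. Otherwise $Q$ contains a long sector of $v$, whose interior lies in $\{q_2,\ldots,q_{n-1}\}$, contrary to the choice of $(u,Q)$. If $v$ is adjacent to $u$, then it is also adjacent to $q_0$, since $\{u,q_0,q_1,v\}$ is not a hole; but then $(Q\cup\{u\},v)$ is a sector wheel. So $v$ is non-adjacent to $u$. Again because $(Q\cup\{u\},v)$ is not a sector wheel, $|N_Q(v)|\le2$. Finally, if $N_Q(v)=\{q_1\}$, then $q_0\dd q_1$ and $q_1\dd\cdots\dd q_n$ are links with $2$ and $n$ vertices, contrary to Lemma \ref{lem:links}(a). This proves \eqref{edge}.

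\medskip

By \eqref{edge}, $A=q_0\dd\cdots\dd q_i$ and $B=q_{i+1}\dd\cdots\dd q_n$ are links. Let $T$ be the path $H\setminus Q$, with ends $t,t'$ (possibly equal) named so that the edges between $Q$ and $T$ are $q_0t$ and $q_nt'$. Note that $|T|=|H|-n-1$ is odd.

\sta{\label{rest}$T$ is a link.}

The vertex $u$ has a neighbor in $T$, since otherwise $T\cup\{q_0,u,q_n\}$ is an even hole. So does $v$, since otherwise $q_1\in K_2$ by \eqref{edge}. Hence $T$ contains a link $P$. By Lemma \ref{lem:links}(b), there is an edge from $P$ to $A$ and an edge from $P$ to $B$. These can only be $tq_0$ and $t'q_n$, respectively, so $P=T$. This proves \eqref{rest}.

\medskip

By \eqref{rest} and Lemma \ref{lem:links}(a), every link has an odd number of vertices. Applied to $A$, this gives $i=0$, so $N_Q(v)=\{q_0,q_1\}$. By \eqref{rest}, $v$ has exactly one neighbor in $T$, which is an end of $T$. This neighbor is not $t$, for then $N_H(v)=\{t,q_0,q_1\}$ and $(H,v)$ is a sector wheel. Therefore $t\ne t'$, $N_T(v)=\{t'\}$, and $N_T(u)=\{t\}$. But now $q_n\dd t'$ is a link with two vertices, a contradiction.
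\end{proof}

\section{Putting it all together}
\label{sec:final}

It remains to apply Lemma \ref{lem:main} to the layers.

\begin{proof}[Proof of Theorem \ref{thm:layers}]
Let $r$ be the root. The layer $L_0=\{r\}$ is chordal. So is $L_1$, since a hole in $L_1$ would form a sector wheel with $r$. For $k\ge2$, the set $C=L_0\cup\cdots\cup L_{k-2}$ is connected, and $L_k$ is the set of vertices at distance exactly two from $C$. Hence $L_k$ is chordal by Lemma \ref{lem:main}.
\end{proof}

\end{document}
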